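\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\STD}{STD}
\DeclareMathOperator{\OR}{OR}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Free spaces isomorphic to $\ell_1$ and stochastic embeddings]{Lipschitz-free spaces isomorphic to $\ell_1$, separation modulus and stochastic embeddings into trees}
\author{Claude}
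\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga and Medina showed that a metric space can embed stochastically into trees, or have Lipschitz-free space isomorphic to $\ell_1$, without having finite Nagata dimension. We show that the Hilbert cube carries a compatible metric with both properties, and then study how the two properties are related. If the free space is isomorphic to an $L_1$-space, then the separation modulus is finite. An infinite separable snowflake has free space isomorphic to $\ell_1$ if and only if it embeds stochastically into trees. This answers a question of Baudier and Schlumprecht for snowflakes, with linear bounds. For arbitrary $n$-point spaces we answer it up to a factor $(\log\log n)^2$. Along the way we prove that every tree of bounded turning embeds stochastically into geodesic trees.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two senses in which a metric space $M$ may resemble a tree:
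\begin{itemize}
\item A metric sense, expressed by random partitions and random trees. It is measured by the separation modulus $\SEP(M)$ and the stochastic tree distortion $\STD(M)$ (Definition \ref{def:sepstd}), which go back to Bartal \cite{Bar96}.
\item A linear sense, namely that the Lipschitz-free space $\F(M)$ is close to an $L_1$-space. We measure it by the oblivious routing constant $\OR(M)$ (Definition \ref{def:or}), the least loss with which transportation problems in $M$ can be solved by a linear rule. It is at most the Banach--Mazur distance from $\F(M)$ to any $L_1$-space (Lemma \ref{lem:upper}).
\end{itemize}

It is well known how to pass from the first to the second \cite{Cha02,Gar25}. Baudier and Schlumprecht asked whether one can go back \cite[Question 1.2]{MT26}: \emph{if $M$ is finite and $\F(M)$ is $D$-isomorphic to $\ell_1^{|M|-1}$, is $\STD(M)$ bounded by a function of $D$?} The infinite form of the question, recalled in \cite{AM26}, is whether $\F(M)\simeq\ell_1$ implies $\STD(M)<\infty$. We present our results in four parts. Throughout, $A\lesssim B$ means that $A\le CB$ for a universal constant $C$.

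\subsection*{1. Infinite-dimensional examples}
The main results of Aliaga and Medina \cite[Theorems 1.2 and 1.3]{AM26} provide a space of infinite Nagata dimension with finite $\SEP$ and $\STD$, and another one with free space isomorphic to $\ell_1$. Examples also follow from work of Gartland, Vergara and Zheng \cite{GVZ26}, applied to graphs with Property A and infinite asymptotic dimension. All of these spaces are discrete. In fact there is no restriction on the topology.

\begin{theorem}\label{thm:cube}
The Hilbert cube $Q$ has a compatible metric for which $\STD(Q)$ and $\SEP(Q)$ are finite and $\F(X)\simeq\ell_1$ for every infinite $X\subset Q$. Moreover, there is an increasing sequence of finite sets $S_k$ with dense union in $Q$ such that the spaces $\F(S_k)$ are uniformly isomorphic to $\ell_1^{|S_k|-1}$.
\end{theorem}

By Urysohn's theorem, every infinite separable metrizable space therefore has a compatible metric with finite $\STD$ and $\SEP$ and with free space isomorphic to $\ell_1$. Nagata dimension dominates topological dimension \cite[Theorem 2.2]{LS05} and does not change on passing to a dense subset. So the space $\bigcup_kS_k$ recovers both theorems of \cite{AM26} at once.

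\subsection*{2. Finite separation modulus is necessary}
The inequality $\SEP\lesssim\STD$ is proved in \cite[Theorem 1.4]{AM26}. We show that the linear invariant lies in between.

\begin{theorem}\label{thm:sep}
Every metric space $M$ satisfies $\SEP(M)\lesssim\OR(M)\le\STD(M)$. In particular, if $\F(M)$ is $D$-isomorphic to an $L_1$-space, then $\SEP(M)\lesssim D$.
\end{theorem}

The closest earlier result is the main theorem of \cite{GVZ26}. For connected graphs of bounded degree, it shows that Property A is equivalent to finite $\SEP$, to finite $\STD$ and to $\F\simeq\ell_1$, each \emph{after a suitable concave change of the metric}. That theorem also covers free spaces that merely embed into $L_1$, which ours does not. On the other hand, Theorem \ref{thm:sep} applies to all metric spaces, keeps the metric, and has a linear bound. In the algorithmic literature, oblivious routings are built from random partitions \cite{ZGY22,KPR25}; here the construction is reversed.

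\subsection*{3. Snowflakes}
Snowflakes are known to embed stochastically into trees when the original metric has finite Nagata dimension \cite{Gar25} or, more generally, finite separation modulus \cite{GVZ26,AM26}. We obtain a necessary and sufficient condition.

\begin{theorem}\label{thm:snow}
Let $\alpha\in(0,1)$ and let $M$ be an $\alpha$-snowflake. Then
$$\OR(M)\le\STD(M)\lesssim\frac{\OR(M)}{1-\alpha}.$$
If $M$ is infinite and separable, the following are equivalent:
\begin{enumerate}
\item[(i)] $\F(M)$ is isomorphic to $\ell_1$;
\item[(ii)] $\Lip_0(M)$ is an injective Banach space;
\item[(iii)] $\STD(M)<\infty$.
\end{enumerate}
\end{theorem}

This answers both forms of the question of Baudier and Schlumprecht for snowflakes. Note that (ii) holds whenever $\Lip_0(M)\simeq\ell_\infty$ or $\F(M)$ is isomorphic to a complemented subspace of an $L_1$-space.

\subsection*{4. Arbitrary metric spaces}
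The trees in Theorem \ref{thm:snow} come from ultrametrics. These cannot suffice in general, since they already lose a factor $\log n$ on the path with $n$ vertices. A different construction improves exponentially on the universal bound $\STD(M)\lesssim\log|M|$ of \cite{FRT04} when $\OR(M)$ is bounded.

\begin{theorem}\label{thm:general}
Every metric space $M$ with $n\ge16$ points satisfies
$$\OR(M)\le\STD(M)\lesssim\OR(M)^2(\log\log n)^2.$$
If $M$ is any metric space and $\F(M)$ is $D$-isomorphic to an $L_1$-space, then every subset $S\subset M$ with $n\ge16$ points has $\STD(S)\lesssim D^4(\log\log n)^2$.
\end{theorem}

We have not been able to remove the factor $(\log\log n)^2$, so the question of Baudier and Schlumprecht remains open for general metric spaces.

The proof uses the following result. A \emph{tree of $B$-bounded turning} is a metric space in which any two points $x\neq y$ are joined by a unique arc, and this arc has diameter at most $B\,d(x,y)$.

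\begin{theorem}\label{thm:bt}
If $M$ is a tree of $B$-bounded turning, then $\STD(M)\lesssim B$.
\end{theorem}

Freeman and Gartland \cite{FG22} proved that compact \emph{doubling} trees of bounded turning have free spaces isomorphic to $L_1$-spaces. Theorem \ref{thm:bt} is a metric counterpart that needs no doubling.

Section \ref{sec:prelim} fixes definitions. Theorems \ref{thm:sep} and \ref{thm:snow} are proved in Section \ref{sec:snow}, Theorem \ref{thm:bt} in Section \ref{sec:bt}, and Theorem \ref{thm:general} in Section \ref{sec:general}. The example comes last, because it relies on Theorem \ref{thm:snow}.

\section{Preliminaries}\label{sec:prelim}

We write $(M,d)$ for a metric space with at least two points and a base point $0$, and $B(x,r)$ for its closed balls. We call $M$ an \emph{$\alpha$-snowflake} if $d^{1/\alpha}$ is a metric. The space $\Lip_0(M)$ consists of the real Lipschitz functions vanishing at $0$, and $\F(M)$ is the closed span of the evaluations $\delta_x$ in its dual. A Lipschitz map from $M$ to a Banach space that vanishes at $0$ extends to an operator on $\F(M)$ whose norm is its Lipschitz constant.

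A partition is \emph{$\Delta$-bounded} if its clusters have diameter at most $\Delta$, and $P(x)$ is the cluster of $P$ containing $x$. A \emph{tree metric} on a finite set is the geodesic distance of a weighted tree with that vertex set.

\begin{definition}\label{def:sepstd}
$\SEP(M)$ is the infimum of those $\lambda\ge1$ such that, for every $\Delta>0$, each finite $S\subset M$ has a random $\Delta$-bounded partition $P$ with $\PP(P(x)\ne P(y))\le\lambda d(x,y)/\Delta$ for all $x,y\in S$.

$\STD(M)$ is the infimum of those $\rho\geq 1$ such that each finite $S\subset M$ has a random tree metric $\tau\ge d$ with $\EE\,\tau(x,y)\le\rho\,d(x,y)$ for all $x,y\in S$.
\end{definition}

We use two known results. By Gupta's theorem \cite{Gup01}, each finite subset of a weighted tree $(T,d_T)$ carries a tree metric between $d_T$ and $8d_T$. By \cite[Lemma 3.1]{MN07}, applied at scale $\Delta/8$, a finite space has a random $(\Delta/8)$-bounded partition $\Pi$ such that
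\begin{equation}\label{eq:MN}
\PP\big(\Pi(x)\ne\Pi(y)\big)\lesssim\frac{d(x,y)}{\Delta}\log\frac{|B(x,\Delta/8)|}{|B(x,\Delta/64)|}\qquad\text{whenever }d(x,y)\le\Delta/64.
\end{equation}

A \emph{flow} in $M$ is a finitely supported antisymmetric function $F:M\times M\to\RR$. Summing over ordered pairs, we put
$$\norm F=\frac12\sum_{u,v}|F(u,v)|\,d(u,v),\qquad\partial F=\frac12\sum_{u,v}F(u,v)(\delta_u-\delta_v).$$
The norm of a finitely supported $\mu\in\F(M)$ is the minimum of $\norm F$ over flows with $\partial F=\mu$.

\begin{definition}[Oblivious routing constant]\label{def:or}
A \emph{$K$-routing} of a finite set $S\subset M$ is a family $(R_x)_{x\in S}$ of flows in $M$ whose differences $R_{xy}=R_x-R_y$ satisfy
$$\partial R_{xy}=\delta_x-\delta_y,\qquad\norm{R_{xy}}\le K\,d(x,y).$$
$\OR(M)$ is the infimum of those $K\ge1$ for which every finite subset has a $K$-routing.
\end{definition}

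\begin{lemma}\label{lem:flux}
If $\partial F=\delta_x-\delta_y$ and $0\le s<t\le d(x,y)$, then
$$\sum_{d(x,u)<t,\ d(x,v)>s}|F(u,v)|\min\{d(u,v),t-s\}\ge t-s.$$
\end{lemma}

\begin{proof}
Let $f=\min\{t-s,(t-d(x,\cdot))_+\}$. Then
$$t-s=f(x)-f(y)=\sum_{f(u)>f(v)}F(u,v)\big(f(u)-f(v)\big).$$
Each pair in this sum has $d(x,u)<t$, $d(x,v)>s$ and $f(u)-f(v)\le\min\{d(u,v),t-s\}$.
\end{proof}

A Banach space is \emph{$\lambda$-injective} if each isometric embedding of it into a normed space has a left inverse of norm at most $\lambda$. Duals of $L_1$-spaces are $1$-injective. Hence $\Lip_0(M)$ is $D$-injective when $\F(M)$ is $D$-isomorphic to an $L_1$-space.

\begin{lemma}\label{lem:upper}
We have $\OR(M)\le\STD(M)$. If $\Lip_0(M)$ is $\lambda$-injective, then $\OR(M)\le\lambda$.
\end{lemma}

\begin{proof}
Given a random tree metric $\tau\ge d$ on $S$, let $R_x$ be the expected unit flow along the tree path from $x$ to a fixed point of $S$. Then $\norm{R_{xy}}\le\EE\,\tau(x,y)$, which proves the first statement.

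For the second, let $E$ be the normed space of flows. The map $\partial^*:\Lip_0(M)\to E^*$ is an isometric embedding, so it has a left inverse $\Psi$ with $\norm\Psi\le\lambda$. Let $S\ni0$ be finite, and let $A:\F(S)\to E^{**}$ be the restriction of $\Psi^*$.

We have $L(\F(S),E^{**})=L(\F(S),E)^{**}$ isometrically \cite{Dea73}. So Goldstine's theorem gives a net of operators $A_i:\F(S)\to E$ of norm at most $\lambda$ that converges to $A$ pointwise in the weak$^*$ topology. Then $\partial A_i\delta_x\to\delta_x$ weakly for each $x\in S$. By Mazur's theorem, some convex combination $A'$ has $\norm{\partial A'\delta_x-\delta_x}\le\varepsilon$ for all $x\in S$. Write these errors as $\partial G_x$ with $\norm{G_x}\le\varepsilon$. The flows $A'\delta_x-G_x$ form a routing whose constant is at most $\lambda+o(1)$ as $\varepsilon\to0$.
\end{proof}

\section{Separation modulus and snowflakes}\label{sec:snow}

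Let $\alpha\in(0,1]$ and suppose that $d^{1/\alpha}$ is a metric; for $\alpha=1$ this is no assumption. Fix a finite set $S\subset M$ and a $K$-routing of it. For $\Delta>0$ and $x,y\in S$, put
$$N_\Delta(x,y)=\sum_{d(x,u)<\Delta/4,\ d(x,v)>\Delta/32}|R_{xy}(u,v)|\min\{d(u,v),\Delta\}.$$
This is the part of $R_{xy}$ that is visible from $x$ at scale $\Delta$. The next lemma turns flows into partitions by the rounding scheme of Kleinberg and Tardos \cite{KT02}. That scheme was applied to random partitions and ultrametric embeddings in \cite{KR11,MST23}.

\begin{lemma}\label{lem:halve}
Every $X\subset S$ with $\diam X\le\Delta$ has a random $(\Delta/2)$-bounded partition $P$ such that
$$\PP\big(P(x)\ne P(y)\big)\le\frac{16N_\Delta(x,y)}{\Delta}+80K\Big(\frac{32\,d(x,y)}{\Delta}\Big)^{1/\alpha}\qquad(x,y\in X).$$
\end{lemma}

\begin{proof}
Fix $c\in X$ and put $s=\Delta/32$. Let $\theta_t(x,u)$ be the number $2-(d(x,u)/t)^{1/\alpha}$ truncated to $[0,1]$. It equals $1$ if $d(x,u)\le t$ and $0$ if $d(x,u)\ge2t$, and
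$$|\theta_t(x,u)-\theta_t(y,u)|\le(d(x,y)/t)^{1/\alpha}.$$
The \emph{labels} are the pairs $(u,v)$ in the supports of the flows, together with one more symbol $*$. For $x\in X$ define weights
\begin{align*}
W_x(u,v)&=\theta_{4s}(x,u)\big(1-\theta_s(x,v)\big)\,|R_{xc}(u,v)|\min\{d(u,v),\Delta\},\\
W_x(*)&=\Delta\,\theta_{4s}(x,c).
\end{align*}
Points that give positive weight to a common label lie within $\Delta/4$ of $u$ (or of $c$). They therefore form a set of diameter at most $\Delta/2$.

We have $\norm{W_x}_1\ge2s=\Delta/16$. This is clear if $d(x,c)\le4s$. Otherwise it follows from Lemma \ref{lem:flux}, applied to $R_{xc}$ with radii $2s$ and $4s$. With $\varepsilon=(d(x,y)/s)^{1/\alpha}$ we also have
$$\norm{W_x-W_y}_1\le N_\Delta(x,y)+4\varepsilon\norm{R_{yc}}+\varepsilon\Delta\le N_\Delta(x,y)+5K\varepsilon\Delta.$$

Choose independent pairs $(l_i,t_i)$, where $l_i$ is a uniform label and $t_i$ is uniform between $0$ and the largest weight. Let $i(x)$ be the first index with $t_i<W_x(l_i)$, and let $P$ consist of the level sets of $i(\cdot)$. Then $P$ is $(\Delta/2)$-bounded, and
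$$\PP\big(P(x)\ne P(y)\big)=\frac{\norm{W_x-W_y}_1}{\norm{\max\{W_x,W_y\}}_1}\le\frac{16}{\Delta}\norm{W_x-W_y}_1.\qedhere$$
\end{proof}

Define nested random partitions $(P_k)_{k\in\ZZ}$ of $S$ as follows. Put $P_k=\{S\}$ if $2^k\ge\diam S$. Obtain each remaining $P_{k-1}$ by applying Lemma \ref{lem:halve} with $\Delta=2^k$ to every cluster of $P_k$. Then $P_k$ is $2^k$-bounded. Let $q_k$ be the probability that $x$ and $y$ are together in $P_k$ but not in $P_{k-1}$. The estimate in the lemma does not depend on the cluster, so it bounds $q_k$.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Take $\alpha=1$. Since $N_\Delta(x,y)\le2Kd(x,y)$, we get $q_k\lesssim Kd(x,y)/2^k$. If $2^j\le\Delta<2^{j+1}$, then $P_j$ is $\Delta$-bounded and separates $x$ from $y$ with probability $\sum_{k>j}q_k\lesssim Kd(x,y)/\Delta$. Hence $\SEP(M)\lesssim\OR(M)$. The remaining assertions follow from Lemma \ref{lem:upper}.
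\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snow}]
Let $\alpha<1$ and $r=d(x,y)$. A pair $(u,v)$ occurs in $N_\Delta(x,y)$ only when $4d(x,u)<\Delta<32d(x,v)$. If $d(x,v)\le2d(x,u)$, at most four powers of two $\Delta$ satisfy this. Otherwise they all satisfy $\Delta<64d(u,v)$, and so add up to at most $128d(u,v)$. Hence
$$\sum_kN_{2^k}(x,y)\le256\norm{R_{xy}}\le256Kr.$$
We use $q_k\le1$ when $2^k<32r$ and Lemma \ref{lem:halve} otherwise. Since $1/\alpha-1\ge1-\alpha$, this gives
\begin{equation}\label{eq:ultra}
\sum_{j\in\ZZ}2^j\,\PP\big(P_j(x)\ne P_j(y)\big)=\sum_k2^kq_k\lesssim Kr+Kr\sum_{i\ge0}2^{-i(1-\alpha)}\lesssim\frac{Kr}{1-\alpha}.
\end{equation}
The left side is the expectation of the ultrametric $\min\{2^k:P_k(x)=P_k(y)\}$, which dominates $d$. A finite ultrametric space embeds isometrically into a weighted tree. So Gupta's theorem gives $\STD(M)\lesssim\OR(M)/(1-\alpha)$.

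Now let $M$ be infinite and separable. Clearly (i) implies (ii). By Lemma \ref{lem:upper} and the inequality just proved, (ii) implies (iii).

Assume (iii), so that $\OR(M)<\infty$. We use the standard embedding of transportation costs along nested partitions (cf.\ \cite{Cha02,Gar25,GVZ26}). Enumerate a countable dense set $Y\ni0$ and construct $(P_k)$ on each initial segment. Take a weak limit point of their laws on the compact space $\{0,1\}^{\ZZ\times Y\times Y}$. This gives nested random $2^k$-bounded partitions of $Y$, which satisfy \eqref{eq:ultra} by Fatou's lemma.

Let $c_k(x)$ be the first point of $P_k(x)$, and let
$$I=\{(k,u,v)\in\ZZ\times Y\times Y:d(u,v)\le2^{k+1}\}.$$
For $x\in Y$ define a function on $I$ by
$$(T\delta_x)(k,u,v)=2^k\big[\PP(c_k(x)=u,\ c_{k+1}(x)=v)-\PP(c_k(0)=u,\ c_{k+1}(0)=v)\big].$$
Then $\norm{T\delta_x-T\delta_y}_1$ is at most twice the left side of \eqref{eq:ultra}. So $T$ extends to an operator $\F(M)\to\ell_1(I)$. The operator $V:\ell_1(I)\to\F(M)$ given by $Ve_{(k,u,v)}=2^{-k}(\delta_u-\delta_v)$ has norm at most $2$.

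With $m_k=\EE(\delta_{c_k(x)}-\delta_{c_k(0)})$ we have $VT\delta_x=\sum_k(m_k-m_{k+1})$. As $k\to-\infty$, $m_k\to\delta_x$. As $k\to+\infty$,
$$\norm{m_k}\le\big(2^{k+1}+d(x,0)\big)\,\PP\big(P_k(x)\ne P_k(0)\big)\to0$$
by \eqref{eq:ultra}. Thus $VT$ is the identity, and $\F(M)$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_1$. Pe\l czy\'nski's theorem \cite{Pel60} gives (i).
\end{proof}

\section{Trees of bounded turning}\label{sec:bt}

A \emph{labelled tree} is a finite tree $T$ together with a map $\pi$ from its vertices to $M$. We write $[x,y]$ for the path between two vertices and put
$$D(x,y)=\diam\pi([x,y]).$$
The function $D$ satisfies the triangle inequality and does not increase on passing to subpaths. The next result allows us to control diameters of paths instead of their lengths.

\begin{proposition}\label{pr:straight}
Let $(T,\pi)$ be a labelled tree and let $S$ be a set of vertices on which $\pi$ is injective. There is a random tree metric $\tau$ on $S$ such that, for all $x,y\in S$,
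$$\tau(x,y)\ge d(\pi x,\pi y)\qquad\text{and}\qquad\EE\,\tau(x,y)\lesssim D(x,y).$$
\end{proposition}

Whenever a path is too long for its diameter, we cut it at a random point of its excess length and insert a shortcut. Shortcuts of a similar kind appear in \cite{KRY95}. Here they are made at every scale, and each piece of length pays for them only once.

\begin{proof}
Embed $M$ in a normed space and rescale so that distinct points of $\pi(S)$ are at distance at least $1$. Subdivide the edges of $T$ along segments so that adjacent labels are at distance at most $1$. This does not change $D$ on the old vertices.

Fix a root $o$. We write $x\preccurlyeq y$ if $x\in[o,y]$, and then say that $y$ is \emph{lower} than $x$. In that case we put $(x,y]=[x,y]\setminus\{x\}$.

\medskip\textbf{Blocks.}
We define sets of vertices $A_0\supset A_1\supset\cdots$, all containing $o$. For $z\ne o$, let $s_k(z)$ denote the nearest proper ancestor of $z$ in $A_k$. The set $A_0$ contains all vertices. For $k\ge1$, working down from the root, put $z$ in $A_k$ if $z\in A_{k-1}$ and $D(s_k(z),z)\ge2^k$. Then
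\begin{equation}\label{eq:block}
D(s_k(z),z)\le2^{k+1}.
\end{equation}
This is clear for $k=0$. It follows by induction for $k\ge1$, because $D(s_k(z),s_{k-1}(z))<2^k$.

\medskip\textbf{Masses and marks.}
Define measures $\mu_0\ge\mu_1\ge\cdots\geq0$ on the vertices other than $o$ by $\mu_0(z)=D(s_0(z),z)$ and
$$\mu_k\big((s_k(z),z]\big)=\min\big\{\mu_{k-1}\big((s_k(z),z]\big),\ 8\cdot2^k\big\}\qquad(k\ge1).$$
Let $\eta_k(z)=(\mu_{k-1}-\mu_k)((s_k(z),z])$ be the discarded mass. Take independent random variables $U_k$, uniform on $(0,2^k)$. Call $z$ \emph{$k$-marked} if the interval
$$\big(\eta_k(z)-(\mu_{k-1}-\mu_k)(z),\ \eta_k(z)\big]$$
meets $U_k+2^k\ZZ$. This has probability at most $2^{-k}(\mu_{k-1}-\mu_k)(z)$.

Along $(s_k(y),y]$ these intervals tile $(0,\eta_k(y)]$. Hence this path contains a $k$-marked vertex exactly when $U_k\le\eta_k(y)$. If $z$ is the lowest such vertex, then $\mu_{k-1}((z,y])<2^k$.

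\medskip\textbf{Shortcuts.}
Let $p_0=s_0$. For $k\ge1$, put $p_k(z)=s_k(z)$ if $z$ is $k$-marked. Otherwise let $p_k(z)$ be the lowest among $p_{k-1}(z)$ and the $k$-marked proper ancestors of $z$. Then $s_k(z)\preccurlyeq p_k(z)\prec z$.

Let $T_k$ be the tree with edges $\{z,p_k(z)\}$ of weight $D(z,p_k(z))$, and let $L_k$ be its distance. It dominates the distance between labels and depends only on $U_1,\dots,U_k$. The walk $y,p_k(y),p_k^2(y),\dots$ visits every ancestor of $y$ in $A_k$. For large $k$ nothing is marked, so $T_k$ stabilizes to a tree $T_\infty$ with distance $L_\infty$.

\begin{claim*}
For all $k\ge0$ and $y\ne o$ we have $\EE L_k(s_k(y),y)\le\mu_k((s_k(y),y])$. For $k\ge1$ we also have $\EE[L_k(s_k(y),y)\mid U_k]\le9\cdot2^k$.
\end{claim*}

The case $k=0$ is trivial. Suppose that the claim holds for $k-1$. By additivity,
$$\EE L_{k-1}(w,y)\le\mu_{k-1}((w,y])\qquad\text{whenever }w\in A_{k-1},\ w\preccurlyeq y.$$
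Put $s=s_k(y)$ and condition on $U_k$.

If $(s,y]$ has no $k$-marked vertex, then $L_k(s,y)=L_{k-1}(s,y)$. Its conditional expectation is at most $\mu_k((s,y])+\eta_k(y)\le9\cdot2^k$.

Otherwise, let $z$ be the lowest $k$-marked vertex of $(s,y]$. The $T_k$-walk from $y$ follows the $T_{k-1}$-walk, except that the step which reaches or passes $z$ is shortened to end at $z$. It then jumps to $s$. So $L_k(s,y)\le L_{k-1}(s_{k-1}(z),y)+D(s,z)$. By \eqref{eq:block}, the conditional expectation is at most
$$8\cdot2^{k-1}+2^k+2^{k+1}=7\cdot2^k.$$

This proves the second inequality, and also the first when $\eta_k(y)=0$. If $\eta_k(y)>0$, then $\mu_k((s,y])=8\cdot2^k$. With $\theta=\min\{1,2^{-k}\eta_k(y)\}$ we then get
$$\EE L_k(s,y)\le2^k\big((1-\theta)(8+\theta)+7\theta\big)=2^k(8-\theta^2)\le8\cdot2^k.$$
The claim is proved.

\medskip
Now let $x\prec y$, and let $j\ge1$ be least with $D(x,y)<2^j$. For $k\ge j$, the path $[x,y]$ contains at most one point of $A_k$. Let $x_k$ be the lowest point of $A_k\cap[o,x]$, and put
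$$Y_k=L_k(x_k,x)+L_k(x_k,y).$$
This is a sum of at most three terms of the form in the claim, so $\EE[Y_k\mid U_k]\le27\cdot2^k$. Similarly $\mu_j((x,y])\le16\cdot2^j$.

Let $\kappa$ be the largest $k>j$ for which $(x,y]$ contains a $k$-marked vertex, with $\kappa=j$ if there is none. Let $x'$ be the lowest vertex of $[x_\kappa,x]$ that is $k$-marked for some $k>\kappa$, with $x'=x_\kappa$ if there is none. The parent in $T_\infty$ of each $z\in(x',y]$ is the lower of $p_\kappa(z)$ and $x'$. So the walks from $x$ and $y$ both reach $x'$, and $L_\infty(x,y)\le Y_\kappa$. The $k$-marks depend only on $U_k$, and therefore
$$\EE L_\infty(x,y)\le27\cdot2^j+27\sum_{k>j}(\mu_{k-1}-\mu_k)((x,y])\lesssim2^j\lesssim\max\{1,D(x,y)\}.$$
For distinct $x,y\in S$, split $[x,y]$ at the lowest common ancestor. Since $D(x,y)\ge1$, we get $\EE L_\infty(x,y)\lesssim D(x,y)$. Gupta's theorem finishes the proof.
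\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bt}]
The arcs between the points of a finite set $S\subset M$ form a finite topological tree. Take the points of $S$ and the branch points as its vertices, each labelled by itself. Then $D\le Bd$, and Proposition \ref{pr:straight} applies.
\end{proof}

\section{Oblivious routing and stochastic embeddings into trees}\label{sec:general}

Let $|M|=n\ge16$ and $K=\OR(M)$, and fix a $K$-routing of $M$, which exists by compactness. By Lemma \ref{lem:upper} and \cite{FRT04}, $K\lesssim\log n$. Put
$$\ell=\log\log n\geq 1,\qquad A=A_0K\ell,$$
where $A_0$ is a large universal constant fixed in Lemma \ref{lem:decode}.

For each nonempty $X\subset M$ and each power of two $\Delta\ge\diam X$, we construct a random labelled tree $T(X,\Delta)$. It has a distinguished vertex $\hat x$ with label $x$ for every $x\in X$. A singleton gives a one-vertex tree. Otherwise, fix $c\in X$ and proceed in four steps.

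\medskip\textbf{Cuts.}
A \emph{cut} is a triple $\omega=(u,v,t)\in B(c,2\Delta)\times M\times\RR$ for which
$$S_\omega=\{z\in M:R_z(u,v)>t\}$$
is neither empty nor $M$. We call $u$ its \emph{portal}, and say that $\omega$ \emph{separates} two points if exactly one of them is in $S_\omega$. Give the cuts the finite measure
$$\nu=\sum_{u,v}\Delta^{-1}\min\{d(u,v),\Delta\}\,dt.$$
The cuts with first coordinates $(u,v)$ that separate $x$ and $y$ have measure $\Delta^{-1}|R_{xy}(u,v)|\min\{d(u,v),\Delta\}$. Hence
\begin{equation}\label{eq:nuup}
\nu(\omega\text{ separates }x,y)\le2Kd(x,y)/\Delta\qquad(x,y\in M).
\end{equation}
For $x\in X$, $y\in M$ and $0<a\le\min\{\Delta,d(x,y)\}$, Lemma \ref{lem:flux} gives
\begin{equation}\label{eq:nulow}
\nu(\omega\text{ separates }x,y\text{ and }d(x,u)<a)\ge a/\Delta.
\end{equation}
Let $\omega_1,\dots,\omega_m$ be the points of a Poisson process $\mathcal P$ of intensity $A\nu$, in random order, with sets $S_i$ and portals $u_i$. We will use the Mecke formula
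$$\EE\sum_{\omega\in\mathcal P}g(\omega,\mathcal P\setminus\{\omega\})=A\int\EE\,g(\omega,\mathcal P)\,d\nu(\omega).$$

\medskip\textbf{Bags.}
Put $Z_\emptyset=X$. For $1\le i\le m$ and $\sigma\in\{0,1\}^{i-1}$, put
$$Z_{\sigma1}=(Z_\sigma\cap S_i)\cup\{u_i\},\qquad Z_{\sigma0}=(Z_\sigma\setminus S_i)\cup\{u_i\}.$$
For $z\in M$ let $\sigma(z)=(\mathbf 1_{S_i}(z))_{i\le m}$. Thus $x\in Z_{\sigma(x)}$ for $x\in X$.

\medskip\textbf{Parts.}
Let $\sigma\in\{0,1\}^m$. Its \emph{candidates} are $c$ and the portals $u_i$ with $\sigma_i\ne\sigma(c)_i$. Its \emph{centre} $c_\sigma$ is a candidate $z$ that minimizes the Hamming distance between $\sigma(z)$ and $\sigma$, with ties broken by a fixed order on $M$.

Take a partition $\Pi$ of $M$ as in \eqref{eq:MN}, independent of the cuts. Merge all clusters of $\Pi$ that meet $B(c_\sigma,\Delta/8)$ into one, and restrict the resulting partition to $Z_\sigma$. Its clusters are the \emph{parts} of $Z_\sigma$. They have diameter at most $\Delta/2$.

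\medskip\textbf{Gluing.}
For each part $W$ of each $Z_\sigma$, $\sigma\in\{0,1\}^m$, take an independent copy of $T(W,\Delta/2)$. Join the trees of the parts of $Z_\sigma$ by arbitrary edges into one tree $T_\sigma$.

For $\sigma\in\{0,1\}^{i-1}$, form $T_\sigma$ from $T_{\sigma0}$ and $T_{\sigma1}$ by identifying their two vertices $\hat u_i$. A point $z\in Z_\sigma$ inherits its distinguished vertex from $T_{\sigma1}$ if $z\in S_i$, and from $T_{\sigma0}$ otherwise. Finally, put $T(X,\Delta)=T_\emptyset$.

\medskip
The recursion ends because sets of small enough diameter are singletons. All bags lie in $B(c,2\Delta)$, so by induction all labels lie in $B(c,4\Delta)$. Therefore
\begin{equation}\label{eq:trivial}
D\le8\Delta\quad\text{on }T(X,\Delta).
\end{equation}

The partition $\Pi$ only serves to guarantee that diameters decrease. Our first lemma shows that it rarely affects a given point.

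\begin{lemma}\label{lem:decode}
If $A_0$ is large enough, then $\PP\big(d(x,c_{\sigma(x)})>\Delta/16\big)\le1/\log n$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $H(z)$ be the number of cuts in $\mathcal P$ that separate $x$ and $z$. Put $a=\Delta/(512K)$. Call $z$ \emph{near} if $d(x,z)\le a$, and \emph{far} if $d(x,z)>\Delta/16$. Call $z$ \emph{misleading} if it is near and $H(z)>A/32$, or far and $H(z)\le A/32$. If $c_{\sigma(x)}$ is far, then either no candidate is near or some candidate is misleading.

If $c$ is not near, then \eqref{eq:nulow} with $y=c$ shows that no candidate is near with probability at most $e^{-A/(512K)}=e^{-A_0\ell/512}$.

For fixed $z$, the variable $H(z)$ is Poisson. Its mean is at most $A/256$ if $z$ is near, by \eqref{eq:nuup}. It is at least $A/16$ if $z$ is far, by \eqref{eq:nulow}. So $z$ is misleading with probability at most $e^{-c_0A}$ for a universal $c_0>0$, even after one more cut is added to $\mathcal P$. By the Mecke formula and \eqref{eq:nuup}, some candidate is misleading with probability at most $(1+2KA)e^{-c_0A}$.

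Since $K,\ell\le A/A_0$, the two probabilities add up to at most $e^{-\ell}$ when $A_0$ is large.
\end{proof}

Put $L=(\log n)^3$ and $\varphi(t)=\min\{1,L\sqrt t\}$. We have $KA+\log n\lesssim L$. So \eqref{eq:MN} and \eqref{eq:nuup} give, for all $x,y\in M$,
\begin{equation}\label{eq:crude}
\PP(\Pi\text{ or some cut in }\mathcal P\text{ separates }x,y)\lesssim L\,d(x,y)/\Delta.
\end{equation}

\begin{lemma}\label{lem:crude}
For $x,y\in X$, the tree $T(X,\Delta)$ satisfies $\EE D(\hat x,\hat y)\lesssim\Delta\,\varphi(d(x,y)/\Delta)$.
\end{lemma}

\begin{proof}
Let $r=d(x,y)>0$. Outside the event in \eqref{eq:crude}, $x$ and $y$ lie in one part $W$ of $Z_{\sigma(x)}$, and the path $[\hat x,\hat y]$ lies in $T(W,\Delta/2)$. We iterate this, noting that the two points can stay together only at scales $\Delta'\ge r$. By \eqref{eq:trivial} and \eqref{eq:crude}, each such scale contributes $\lesssim Lr$. So
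$$\EE D(\hat x,\hat y)\lesssim Lr\log(2\Delta/r)\lesssim L\sqrt{r\Delta}.$$
The other bound is \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider $T(M,\Delta_0)$ for a power of two $\Delta_0\ge\diam M$. By Proposition \ref{pr:straight}, the first statement follows once we show that
$$\EE D(\hat x,\hat y)\lesssim K^2\ell^2r,\qquad\text{where }r=d(x,y)>0.$$
Follow $x$ and $y$ down the recursion until they are first split. This happens in some $T(X,\Delta)$ with $\Delta\ge r$. For each $\Delta$ we bound the contribution to the expectation conditionally on $X$, and then sum over $\Delta$. There are two ways to be split.

\medskip\textbf{Case 1: $\sigma(x)=\sigma(y)$, but $x$ and $y$ lie in different parts.}
By \eqref{eq:trivial}, the scales $\Delta<64r$ contribute $\lesssim r$ in total. Let $\Delta\ge64r$. If $d(x,c_{\sigma(x)})\le\Delta/16$, then both points lie in the merged cluster. So this case requires both $d(x,c_{\sigma(x)})>\Delta/16$ and $\Pi(x)\ne\Pi(y)$, and these events are independent. By Lemma \ref{lem:decode}, \eqref{eq:MN} and \eqref{eq:trivial}, the total contribution of these scales is
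$$\lesssim\frac r{\log n}\sum_\Delta\log\frac{|B(x,\Delta/8)|}{|B(x,\Delta/64)|}\lesssim r.$$

\medskip\textbf{Case 2: some cut separates $x$ and $y$.}
Let $\omega$ be the first such cut, and let $u$ be its portal. The path from $\hat x$ to $\hat y$ passes through the vertex $\hat u$ at which the two subtrees were glued. Hence
$$D(\hat x,\hat y)\le D(\hat x,\hat u)+D(\hat y,\hat u).$$
Let $z\in\{x,y\}$. If neither $\Pi$ nor any cut other than $\omega$ separates $z$ and $u$, then they lie in one part $W$, and $[\hat z,\hat u]$ lies in $T(W,\Delta/2)$. Condition on the ordered cuts and on $\Pi$. By Lemma \ref{lem:crude} and \eqref{eq:trivial}, the conditional expectation of $D(\hat z,\hat u)$ is
$$\lesssim\Delta\,\varphi\big(d(z,u)/\Delta\big)+\Delta\,\mathbf 1\big\{\Pi\text{ or a cut in }\mathcal P\setminus\{\omega\}\text{ separates }z,u\big\}.$$
We bound the term of the first separating cut by the sum over all cuts in $\mathcal P$ that separate $x$ and $y$. Note that $d(z,u)\le3\Delta$. By the Mecke formula and \eqref{eq:crude}, the contribution of the scale $\Delta$ is
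\begin{align*}
&\lesssim A\Delta\sum_{z\in\{x,y\}}\int_{\omega\text{ separates }x,y}\varphi\Big(\frac{d(z,u)}\Delta\Big)\,d\nu(\omega)\\
&\le A\sum_{z\in\{x,y\}}\sum_{u,v}|R_{xy}(u,v)|\,d(u,v)\,\varphi\Big(\frac{d(z,u)}\Delta\Big)\mathbf 1\{d(z,u)\le3\Delta\}.
\end{align*}
This bound does not depend on $X$. For every $a\ge0$, the sum of $\varphi(a/\Delta)$ over powers of two $\Delta\ge a/3$ is $\lesssim\log L\lesssim\ell$. So the total contribution of this case is
$$\lesssim A\ell\norm{R_{xy}}\lesssim K^2\ell^2r.$$
This proves the first statement.

\medskip
For the second statement, suppose that $\F(M)$ is $D$-isomorphic to an $L_1$-space and that $S\subset M$ is finite. We may assume $0\in S$. By a theorem of Lee and Naor \cite{LN05} (see also \cite{Naor21}), every $1$-Lipschitz map from $S$ into a Banach space extends to $M$ with Lipschitz constant $\lesssim\SEP(M)$. By Theorem \ref{thm:sep}, $\SEP(M)\lesssim D$. Extending $\delta:S\to\F(S)$ gives a projection of norm $\lesssim D$ from $\F(M)$ onto $\F(S)$. Hence $\Lip_0(S)$ is $\lambda$-injective with $\lambda\lesssim D^2$. Lemma \ref{lem:upper} gives $\OR(S)\lesssim D^2$, and the first statement applies to $S$.
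\end{proof}

\section{Topological dimension and $\ell_1$-distortion: An example}

On $Q=[0,1]^\NN$ consider
$$d(x,y)=\sup_{n\ge1}2^{-n}|x_n-y_n|^{1/(n+1)}.$$
This metric induces the product topology. Its square is a metric as well, so $Q$ is a $\frac12$-snowflake. We use a basis of products of hat functions, in the manner of \cite{Cie60,HP14}.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For $1\le n\le k$ put $h_{k,n}=2^{-(k-n)(n+1)}$. Let $S_k$ consist of the points $z\in Q$ with $z_n\in h_{k,n}\ZZ$ for $n\le k$ and $z_n=0$ for $n>k$. These sets increase, and $S_0=\{0\}$.

Take independent $U_n$, uniform on $[0,1)$. Round $x\in Q$ to the point $c_k(x)\in S_k$ given by
$$c_k(x)_n=h_{k,n}\lfloor x_n/h_{k,n}+U_n\rfloor\qquad(n\le k).$$
Then $d(x,c_k(x))\le2^{-k}$, so $\bigcup_kS_k$ is dense. Also $c_k(x)=x$ for $x\in S_k$. If $d(x,y)=r$, then $|x_n-y_n|/h_{k,n}\le(2^kr)^{n+1}$, and so
\begin{equation}\label{eq:round}
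\PP\big(c_k(x)\ne c_k(y)\big)\le\min\Big\{1,\sum_{n\ge1}(2^kr)^{n+1}\Big\}\le\min\{1,4(2^kr)^2\}.
\end{equation}

Put $p_k(x,z)=\PP(c_k(x)=z)$ and $m_k(x)=\sum_zp_k(x,z)\delta_z$. Then $m_0(x)=0$ and $m_k(x)\to\delta_x$. The function $p_{k-1}(\cdot,w)$ is a product of functions of single coordinates $n<k$, each affine between consecutive multiples of $h_{k,n}$. The coordinates of $c_k(x)$ with $n\le k$ are independent unbiased roundings to these multiples. Hence
$$m_{k-1}(x)=\sum_zp_k(x,z)\,m_{k-1}(z).$$
For $z\in S_k\setminus S_{k-1}$ let $b_z=2^k(\delta_z-m_{k-1}(z))$, so that $\norm{b_z}\le2$. Telescoping $m_k(x)-m_{k-1}(x)$ gives
$$\delta_x=\sum_{k\ge1}\sum_{z\in S_k\setminus S_{k-1}}2^{-k}p_k(x,z)\,b_z.$$
Let $T\delta_x\in\ell_1(\bigcup_kS_k\setminus\{0\})$ be the sequence of coefficients in this expansion. By \eqref{eq:round},
$$\norm{T\delta_x-T\delta_y}_1\le\sum_{k\ge1}2^{1-k}\min\{1,4(2^kr)^2\}\lesssim r.$$
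So $T$ extends to an operator on $\F(Q)$. It has the left inverse $e_z\mapsto b_z$, of norm at most $2$.

The operator $T$ maps $\F(S_k)$ into $\ell_1(S_k\setminus\{0\})$, and hence onto it, because the dimensions agree. This proves the statement about $S_k$. It also shows that $T$ has dense range, so $\F(Q)\simeq\ell_1$.

By Theorem \ref{thm:snow}, $\STD(Q)<\infty$, and then $\SEP(Q)<\infty$ by Theorem \ref{thm:sep}. Every infinite $X\subset Q$ is a separable snowflake with $\STD(X)\le\STD(Q)$. Theorem \ref{thm:snow} therefore gives $\F(X)\simeq\ell_1$.
\end{proof}

\end{document}
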